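\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}

\title[Optimal bounds for the truncated Hilbert transform]{Optimal lower bounds for the\\ truncated Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I,J\subset\R$ be bounded intervals, neither containing the other. How small can $\|Hf\|_{L^2(J)}$ be if $f$ is supported on $I$, $\|f\|_{L^2(I)}=1$ and $\|f_x\|_{L^p(I)}\le\kappa$? We answer this up to a constant factor for every $1\le p\le 2$. For $p=2$ and for the total variation, the answers for $\kappa\ge1$ are
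$$\kappa^{-1/2}\exp\big(-A\kappa+A'\kappa^{1/3}\big)\qquad\text{and}\qquad \kappa^{-3}\exp\big(-AB_1^2\kappa^2\big).$$
Here $A$ and $A'$ are explicit in terms of $I$, $J$ and the first zero of the Airy function, and $B_1$ is a universal constant. The second formula disproves a conjecture of Alaifari, Pierce and Steinerberger. For overlapping intervals, we show that their conjectured inequality becomes true once $\|f\|_{L^2(I)}$ is replaced by $\|f\|_{L^2(I\cap J)}$.
\end{abstract}
\maketitle

\section{Introduction and Motivation}

\subsection{The problem.}
Tomography with truncated projections leads to the task of recovering a real-valued function $f$, supported on an interval $I$, from the values of
$$(Hf)(x)=\frac1\pi\,\mathrm{p.v.}\int_\R\frac{f(y)}{x-y}\,dy$$
on another interval $J$. If neither interval contains the other, these values determine $f$, but they can be exponentially small when $f$ oscillates. The trade-off between oscillation and the size of the data is recorded by
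$$h_p(\kappa)=\inf\big\{\|Hf\|_{L^2(J)}:\ \|f\|_{L^2(I)}=1,\ \|f_x\|_{L^p(I)}\le\kappa\big\}.$$
For $p=1$ we allow $f\in BV(I)$ and read $\|f_x\|_{L^1(I)}$ as the total variation $|f|_{TV}$ on the open interval $I$. Thus $h_p$ is the largest nonincreasing function for which
$$\|Hf\|_{L^2(J)}\ge h_p\left(\frac{\|f_x\|_{L^p(I)}}{\|f\|_{L^2(I)}}\right)\|f\|_{L^2(I)}$$
always holds. Our aim is to find it.

\subsection{Earlier work.}
Alaifari, Pierce \& Steinerberger \cite{aps} proved
\begin{equation}\label{old}
h_2(\kappa)\ge c_1e^{-c_2\kappa}\qquad\text{and}\qquad h_1(\kappa)\ge c_1e^{-c_2\kappa^2}
\end{equation}
with unspecified constants depending on $I,J$. They conjectured that the second bound can be improved to
\begin{equation}\label{conj}
h_1(\kappa)\ge c_1e^{-c_2\kappa}.
\end{equation}
Their proofs use a commuting differential operator found by Katsevich \cite{kat} and the asymptotics of the singular value decomposition \cite{kt1,adk1}. For adjacent intervals the spectrum is continuous \cite{kt2}.

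For overlapping intervals, Alaifari, Defrise \& Katsevich \cite{adk2} later obtained H\"older stability on the part of $I\cap J$ at a fixed distance from $I\setminus J$. On all of $I$ they recovered the rate given by the second bound in \eqref{old}. R\"uland \cite{rul} proved bounds of the first type, with a larger power of $\kappa$, by a method that extends to Riesz transforms. There are also analogues for the Fourier and Laplace transforms \cite{ls} and for a dyadic model \cite{jpw}. We know of no published improvement of \eqref{old} and no published resolution of \eqref{conj}.

\subsection{Configurations of the intervals.}
Let $a_1<a_2\le a_3<a_4$ be the endpoints of the two intervals. Up to a reflection there are two configurations, which we number as in \cite{aps}.
\begin{itemize}
\item \emph{Case 3:} $J=(a_1,a_2)$ and $I=(a_3,a_4)$. We allow the intervals to touch, that is, $a_2=a_3$.
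\item \emph{Case 4:} $J=(a_1,a_3)$ and $I=(a_2,a_4)$, with $a_2<a_3$.
\end{itemize}
Let $P(x)=\prod_{i=1}^4(x-a_i)$. Since $(\log|P|)''<0$ on $(a_3,a_4)$, the function $|P|$ has a unique maximum point $x_0$ there, and this maximum is nondegenerate. We put
\begin{equation}\label{consts}
L=\int_{\R\setminus[a_1,a_4]}\frac{dx}{\sqrt{P(x)}},\qquad A=L\sqrt{|P(x_0)|},\qquad b=\frac{A^2}{4}\left|\frac{P''(x_0)}{P(x_0)}\right|.
\end{equation}

\subsection{A heuristic.}
The WKB form of the singular functions \cite{kt1,adk1} suggests that $\|Hf\|_{L^2(J)}\approx e^{-N}$ forces $f$ to oscillate near $x\in(a_3,a_4)$ with frequency at least $N/(L\sqrt{|P(x)|})$. This is smallest at $x_0$, where it equals $N/A$. A wave packet at $x_0$ with this frequency and width $w\ge 1/N$ has $\|f_x\|_{L^p}/\|f\|_{L^2}\approx Nw^{1/p-1/2}$. For $p<2$ the best choice is $w\approx1/N$, and for $p=1$ the ratio is then only $\sqrt N$. For $p=2$ the width matters only at the next order. The best width turns out to be $N^{-1/3}$, and the profile is governed by the Airy equation.

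\medskip
\textbf{Notation.} Throughout, $1\le p\le2$, $1/p+1/p'=1$ and
$$\gamma=\frac32-\frac1p\in\Big[\frac12,1\Big].$$
The letters $c,C$ denote positive constants that depend only on $I,J,p$ and on auxiliary functions fixed along the way. We write $\asymp$ for two-sided bounds with such constants. The parameter $N$ is real and sufficiently large. We abbreviate $\|\cdot\|_r=\|\cdot\|_{L^r(\R)}$ and use the unitary Fourier transform with kernel $e^{-i\xi t}$. When $p=1$, derivatives may be finite measures.

\section{Statement of results}

\subsection{Functions in $H^1$.}
Let $-\fa=-2.338\ldots$ be the largest zero of the Airy function $\Ai$.

\begin{thm}\label{thmH1}
Let $I,J$ be as in Case 3 or Case 4. Then, for all $\kappa\ge0$,
$$h_2(\kappa)\asymp(1+\kappa)^{-1/2}\exp\Big(-A\kappa+\fa\,(bA\kappa)^{1/3}\Big).$$
\end{thm}

In particular, the first inequality in \eqref{old} holds with $c_2=A$ and with no smaller constant. For the intervals $I=(0,1)$ and $J=(2,3)$ used as an example in \cite{aps}, one finds $A=2.156\ldots$ and $b=5A^2/2$.

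\subsection{Functions of bounded variation.}
Let $\cX_p(N)$ be the space of real $G\in L^2(\R)$ with $\|G'\|_p<\infty$ and $\hat G=0$ a.e.\ on $(-N,N)$. Let $B_p$ be the best constant in
\begin{equation}\label{BF}
\|G\|_2\le B_pN^{-\gamma}\|G'\|_p,\qquad G\in\cX_p(N).
\end{equation}
This is an inequality of Bohr--Favard type (cf.\ \cite[Chapter 7]{dl}). The constant is finite by \eqref{kernel} below, and by scaling it depends only on $p$.

\begin{thm}\label{thmBV}
Let $I,J$ be as in Case 3 or Case 4, and let $1\le p<2$. Then, for all $\kappa\ge 0$,
$$h_p(\kappa)\asymp(1+\kappa)^{-\frac{4-p}{3p-2}}\exp\Big(-A\,(B_p\kappa)^{\frac{2p}{3p-2}}\Big).$$
In particular $h_1(\kappa)\asymp(1+\kappa)^{-3}\exp(-AB_1^2\kappa^2)$, so \eqref{conj} fails for every such pair of intervals.
\end{thm}

In both theorems the upper bounds come from Lipschitz functions. We do not have a closed form for $B_p$ when $p<2$. The Appendix shows that $0.081<B_1^2<0.141$.

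Theorem \ref{thmBV} determines the modulus of continuity of the reconstruction problem under a total variation constraint, for which \cite{aps,adk2} give the upper bound $O(|\log\delta|^{-1/2})$.

\begin{cor}\label{cor}
Let $\omega(\delta)=\sup\{\|f\|_{L^2(I)}:|f|_{TV}\le1,\ \|Hf\|_{L^2(J)}\le\delta\}$. As $\delta\to0$,
$$\omega(\delta)^2=\frac{AB_1^2}{\log\frac1\delta-2\log\log\frac1\delta+O(1)}.$$
\end{cor}

\subsection{The region of interest in Case 4.}
If $f$ is measured only on the overlap, the power in the exponential is halved. In contrast to \cite{adk2}, no neighborhood of $a_3$ is removed.

\begin{thm}\label{thmROI}
Let $I,J$ be as in Case 4 and $1\le p\le2$. There are $c_1,c_2>0$ such that, whenever $\|f\|_{L^2(I\cap J)}\ne0$,
$$\|Hf\|_{L^2(J)}\ge c_1\exp\left(-c_2\Big(\frac{\|f_x\|_{L^p(I)}}{\|f\|_{L^2(I\cap J)}}\Big)^{\frac{p}{3p-2}}\right)\|f\|_{L^2(I\cap J)}.$$
If $c_2$ is small enough, this fails for every $c_1>0$.
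\end{thm}

For $p=1$ this is the conjectured inequality with $\|f\|_{L^2(I\cap J)}$ in both places. It is asked in \cite[\S2.4]{aps} whether the quadratic exponent can already be avoided in
\begin{equation}\label{question}
\|Hf\|_{L^2(J)}\ge h\left(\frac{|f|_{TV}}{\|f\|_{L^2(I)}}\right)\|f\|_{L^2(I\cap J)}.
\end{equation}
It cannot. We show in \S\ref{sec:conseq} that every nonincreasing $h$ for which \eqref{question} holds satisfies $h(\kappa)\le\exp(-(AB_1^2+o(1))\kappa^2)$.

\subsection{A word on the proofs.}
A dilation of the intervals by $\lambda$ multiplies $A$ by $\lambda$ and $\|f_x\|_{L^p}/\|f\|_{L^2}$ by $\lambda^{-\gamma}$, and it leaves $b$ unchanged. \emph{We therefore assume $A=1$ from now on.} Set
$$\delta_N=N^{\frac12-\frac2p}e^{-N},\qquad
\kappa_p(N)=\begin{cases}N^\gamma/B_p,&p<2,\\ N+\fa(bN)^{1/3},&p=2.\end{cases}$$
We will prove two statements about functions with $\|f\|_{L^2(I)}=1$.
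\begin{itemize}
\item[(L)] If $\|Hf\|_{L^2(J)}\le\delta_N$, then $\|f_x\|_{L^p(I)}\ge(1-C/N)\kappa_p(N)$.
\item[(U)] Some $f$ has $\|Hf\|_{L^2(J)}\le C\delta_N$ and $\|f_x\|_{L^p(I)}\le(1+C/N)\kappa_p(N)$.
\end{itemize}
Since $\kappa_p'/\kappa_p\asymp1/N$, the factors $1\pm C/N$ amount to bounded shifts of $N$. Hence (L) and (U) give $h_p(\kappa_p(N))\asymp\delta_N$. Solving for $N$ gives $N=(B_p\kappa)^{1/\gamma}$ for $p<2$, and $N=\kappa-\fa(b\kappa)^{1/3}+O(1)$ for $p=2$. This yields Theorems \ref{thmH1} and \ref{thmBV} for large $\kappa$. The remaining range follows because $h_p$ is nonincreasing and at most $1$.

We do not use the singular value decomposition. Instead, a conformal map (\S\ref{sec:conf}) and some local estimates (\S\ref{sec:roi}) transfer the problem, with relative error $O(1/N)$, to functions on the line with a spectral gap (\S\ref{sec:transfer}). Conformal maps of this kind are a standard tool in quantitative analytic continuation; see \cite{gh,tre}. On the line we use IMS localization \cite{cfks} for $p=2$, and a quantitative form of the concentration-compactness argument of Lions \cite{lions} for $p<2$.

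\section{A conformal map}\label{sec:conf}

\subsection{The rectangle.}
The Schwarz--Christoffel map
$$\Phi(z)=\frac1L\int_{x_0}^z\frac{dw}{\sqrt{-P(w)}}$$
takes the upper half-plane onto $\cR=\{t+is:t\in T,\ 0<s<1\}$, where $T=(\theta_-,\theta_+)$ contains $0$. The bottom, left and top sides correspond to $(a_3,a_4)$, $(a_2,a_3)$ and $(a_1,a_2)$. The right side corresponds to the rest of the line and contains $\Phi(\infty)$. For touching intervals $\theta_-=-\infty$ and there is no left side.

Let $X=\Phi^{-1}$, so that $|X'|=L|P(X)|^{1/2}$. The only zeros of $X'$ in $\overline\cR$ are simple zeros at the corners. For touching intervals, $|X'(\zeta)|\asymp e^{\pi\Re\zeta}$ as $\Re\zeta\to-\infty$. On $T$ we write $u=X'$ and $v=1-u$. By \eqref{consts},
$$0<u\le1,\qquad v(t)=bt^2+O(|t|^3)\ \text{ near }0,\qquad v(t)\asymp\min(1,t^2).$$
If $g=f\circ X$ on $T$, then
\begin{equation}\label{change}
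\int_{a_3}^{a_4}|f|^r\,dx=\int_Tu|g|^r\,dt,\qquad \int_{a_3}^{a_4}|f_x|^p\,dx=\int_Tu^{1-p}|g'|^p\,dt.
\end{equation}

We call the left side \emph{even} in Case 4, and all other vertical sides \emph{odd}. Let $\Gamma$ be the group generated by the reflections in the vertical sides. Let $\sgn:\Gamma\to\{\pm1\}$ be the homomorphism that equals $+1$ on the reflection in an even side and $-1$ on the reflection in an odd side. The sets $\rho T$, $\rho\in\Gamma$, tile $\R$. We always extend $g$ to $\R$ by $g(\rho t)=\sgn(\rho)g(t)$.

\subsection{Windows.}
If $K=\theta_+-\theta_-$ is finite, put
$$E(\zeta)=\cos\frac{\pi(\theta_+-\zeta)}{K},\qquad S_0(\zeta)=\sin\frac{\pi(\theta_+-\zeta)}{jK},$$
with $j=1$ in Case 3 and $j=2$ in Case 4. For touching intervals put $E(\zeta)=-(\theta_+-\zeta)^2$ and $S_0(\zeta)=\theta_+-\zeta$. On $\R$ and on the vertical sides, $E$ is real and $E\circ\rho=E$. Moreover $E'\neq0$ on $T$. Let $\mathcal Z$ consist of $\Phi(\infty)$ and the corners of $\cR$, and define
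$$S(\zeta)=S_0(\zeta)\Big(\frac{E(\zeta)-E(0)}{\zeta}\Big)^4\prod_{z\in\mathcal Z}\big(E(\zeta)-E(z)\big)^4.$$
This entire function grows at most polynomially in horizontal strips, and it has the following properties.
\begin{itemize}
\item $S>0$ on $T$, and $\sgn(\rho)S\ge0$ on $\rho T$.
\item $S$ vanishes to order at least four on $\Gamma\mathcal Z$ and at the points $\rho0$ with $\rho\ne\mathrm{id}$.
\item At $\rho\theta_\pm$ the order is nine for an odd side and eight for an even side. The only other zero on the closed even side is $\theta_-+i$, of order four.
\end{itemize}
A \emph{window} is a function $\chi(\zeta)=q(\zeta)S(\zeta)e^{-\zeta^2}$, where $q$ is a real polynomial. Because of its zeros and its Gaussian decay, every window satisfies
\begin{equation}\label{W}
\sum_{\rho\in\Gamma}\big(|\chi(\rho\zeta)|+|\chi'(\rho\zeta)|\big)\le C\min(1,|X'(\zeta)|),\qquad\zeta\in\overline\cR.
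\end{equation}

\begin{lemma}\label{window}
For every compact $T_0\subset T$ and every $\alpha\ge0$ there is a window with
$$\sum_{\rho\in\Gamma}|\chi\circ\rho|\le u^{-\alpha}\Big(1-\frac{v^2}6\Big)\ \text{ on }T,\qquad \chi\ge u^{-\alpha}\Big(1-\frac{v^2}2\Big)\ \text{ on }T_0.$$
\end{lemma}

\begin{proof}
Let $\chi_0=\beta u^{-\alpha}(1-v^2/3)$, where $\beta\in C_c^\infty(T)$, $0\le\beta\le1$ and $\beta=1$ on $T_0$. Then $\chi_0/S\in C_c^\infty(T)$. Hermite expansions converge in the Schwartz topology, so $\chi_0/S$ is a limit in that topology of functions $q(t)e^{-t^2}$. By adding small cubic polynomials to $q$, we may also match the derivatives of order at most three at $0$.

The error $e=\chi-\chi_0$ is then arbitrarily small in the Schwartz topology, and it vanishes to order four at every point $\rho0$, $\rho\in\Gamma$. By Taylor's formula, $\sum_\rho|e(\rho t)|\le\e\min(1,t^4)$ on $T$, with $\e$ as small as we like. We make this at most $v^2/6$. Both claims follow, since $u^{-\alpha}\ge1$.
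\end{proof}

\subsection{Two ways of using analyticity.}
For $f\in L^2(I)$, the function
$$F(z)=\frac1{\pi i}\int_I\frac{f(y)}{y-z}\,dy$$
lies in the Hardy space $\mathcal H^2$ of the upper half-plane and has boundary values $f+iHf$.

\begin{lemma}\label{cauchy}
Let $\chi$ be a window. Let $m$ be entire, with $|m|\le m_0$ on $|\Im\zeta|\le1$. Then
\begin{equation}\label{c1}
\Big|\int_\R g\chi m\,dt\Big|\le Cm_0\|Hf\|_{L^2(J)},
\end{equation}
and for $\zeta_0\in\cR$,
\begin{equation}\label{c2}
\Big|\pi i\,(\chi m)(\zeta_0)F(X(\zeta_0))-\int_\R\frac{g\chi m}{t-\zeta_0}\,dt\Big|\le\frac{Cm_0\|Hf\|_{L^2(J)}}{\dist(\zeta_0,\partial\cR)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cF=F\circ X$ on $\cR$. Extend it to the tiles $\rho\cR$ by requiring $\cF(\sigma\zeta)=\sgn(\sigma)\overline{\cF(\zeta)}$ for the generating reflections $\sigma$. Extend it to their mirror images below the real axis by $\cF(\bar\zeta)=-\overline{\cF(\zeta)}$. Then $\cF$ is holomorphic in each tile.

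The integral of $\cF\chi m$ around each tile vanishes. Indeed, after pulling back to the half-plane, and up to complex conjugation, it is the integral over $\R$ of $F$ times a holomorphic function. By \eqref{W} that function is $O(\min(1,|\Phi'|))=O((1+|z|)^{-2})$, so the product lies in $\mathcal H^1$. The bound \eqref{W} also shows that the sum of all the boundary integrals converges absolutely.

We now add these integrals. The jump of $\cF$ across the real axis is $2\Re\cF=2g$. Across copies of an odd side there is no jump, because $f=0$ on the corresponding part of the line. Across copies of an even side the jump has modulus $2|Hf|$. On the lines $\Im\zeta=\pm1$ we have $|\cF|=|Hf|$. The last two kinds of sides correspond to subsets of $J$, so by \eqref{W} they contribute at most $Cm_0\int_J|Hf|\,dx$. This proves \eqref{c1}. The same computation for $\cF\chi m/(\zeta-\zeta_0)$ picks up one residue and gives \eqref{c2}.
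\end{proof}

\begin{lemma}\label{synth}
Let $\cF$ be entire and bounded on $\cR$, with $\cF(\Phi(\infty))=0$. Suppose that $\cF$ is purely imaginary on the odd sides, and real on the even side if there is one. Define $f=\Re\cF\circ\Phi$ on $I$. Then
$$\|Hf\|_{L^2(J)}\le C\sup_{t\in T}|\cF(t+i)|.$$
\end{lemma}

\begin{proof}
The function $F_1=\cF\circ\Phi$ is bounded and $O(1/|z|)$, so it lies in $\mathcal H^2$. On $\R$ we have $\Re F_1=f+f_1$ with $f_1=1_{(a_1,a_2)}\Re F_1$. Hence $Hf=\Im F_1-Hf_1$. Since $\Im F_1=0$ on $I\cap J$, we get $\|Hf\|_{L^2(J)}\le2\|F_1\|_{L^2(a_1,a_2)}$.
\end{proof}

For the rest of the paper, fix an even Schwartz function $\varphi\ge0$ with $\varphi(0)=1$ such that $\hat\varphi\ge0$ is supported in $[-1/4,1/4]$. For real $t,s$ it satisfies
\begin{equation}\label{phi}
\begin{gathered}
1-\varphi(t)\asymp\min(1,t^2),\qquad\varphi(t)\le(1+ct^2)^{-1},\\
|\varphi(t+is)|\le e^{|s|/4},\qquad\varphi(is)\ge ce^{c|s|}.
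\end{gathered}
\end{equation}

\section{Local estimates and proof of Theorem \ref{thmROI}}\label{sec:roi}

\subsection{Local estimates.}
Let $I_\e=X(\{t\in T:u(t)<\e\})$. For small $\e$ this set consists of two short intervals at the ends of $(a_3,a_4)$.

\begin{lemma}\label{rough}
Suppose that $\|f_x\|_{L^p(I)}\le\kappa$ and $\|Hf\|_{L^2(J)}\le e^{-3N/4}\kappa$.
\begin{enumerate}
\item[(a)] $\|f\|_{L^p(a_3,a_4)}\le C\kappa/N$.
\item[(b)] For every $\eta>0$ there is $\e>0$, independent of $f,\kappa,N$, such that
$$\|f\|_{L^2(I_\e)}\le\eta N^{-\gamma}\|f_x\|_{L^p(I_{1/2})}+CN^{-2}\kappa.$$
\item[(c)] In Case 4, $\|f\|_{L^2(I\cap J)}\le CN^{-2\gamma}\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that the intervals do not touch, and let $\chi=Se^{-\zeta^2}$.

\textbf{Step 1.} We claim that for $\theta\in T$,
\begin{equation}\label{pointwise}
|g(\theta)|\le C\int_T\frac{|g'(t)|\,dt}{(1+N|t-\theta|)^{10}}+Ce^{-N/4}\kappa.
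\end{equation}
Let $\tilde g$ be the $\Gamma$-invariant extension of $g|_T$, so that $g\chi=\tilde g|\chi|$. Put $w(t)=|\chi(t)|\varphi(N(t-\theta))$. By \eqref{c1}, $|\int\tilde gw|\le Ce^{-N/2}\kappa$.

Let $d$ be the distance from $\theta$ to the nearest endpoint of $T$, and let $n\in\{8,9\}$ be the order of the zero of $\chi$ there. Then
$$\int_\R w\ge cN^{-1}(d+1/N)^n\qquad\text{and}\qquad|\chi(t)|\le C(d+|t-\theta|)^n\quad(t\in\R).$$
So the probability density $w/\int w$ is at most $CN(1+N|t-\theta|)^{-11}$, and the mean of $\tilde g$ with respect to it is $O(e^{-N/4}\kappa)$. Finally, $|\tilde g(t)-g(\theta)|$ is at most the variation of $g$ over the part of $T$ within distance $|t-\theta|$ of $\theta$. Averaging in $t$ and using Fubini's theorem gives \eqref{pointwise}.

\textbf{Step 2.} By \eqref{change}, the $L^p$ norm of $g'$ on a subset of $T$ is at most that of $f_x$ on its image. Young's inequality applied to \eqref{pointwise} gives (a). For $\e\le1/4$, split the integral in \eqref{pointwise} according to whether $u(t)<1/2$. Young's inequality from $L^p$ to $L^2$ gives
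$$\|f\|_{L^2(I_\e)}\le\e^{1/2}\|g\|_{L^2(\{u<\e\})}\le C\e^{1/2}\big(N^{-\gamma}\|f_x\|_{L^p(I_{1/2})}+N^{-10}\kappa\big),$$
which is (b). Any fixed neighborhood of the two endpoints could replace $I_{1/2}$ here, provided $\e$ is small. Therefore (a) and (b) for touching intervals follow by applying the above to a shorter interval $J$.

\textbf{Step 3.} We turn to (c). Put $M=N^{-2/p'}\kappa$. Since $X(\theta_-+r)-a_3\asymp r^2$, H\"older's inequality bounds the variation of $g$ on $T\cap(\theta_-,\theta_-+r)$ by $Cr^{2/p'}\kappa$. Letting $\theta\to\theta_-$ in \eqref{pointwise} gives $|f(a_3+)|\le CM$. It follows that
\begin{equation}\label{corner}
|g(t)|\le CM(1+N|t-\theta_-|)\ \text{ on }\R,\qquad|f|\le CM\ \text{ on }(a_3-N^{-2},a_3).
\end{equation}

Let $a_2<x<a_3-N^{-2}$, let $y=N^{-10}$, and write $\zeta_0=\Phi(x+iy)=t_0+is$. As $\Phi$ is locally H\"older continuous of order $1/2$, we have $|t_0-\theta_-|\le CN^{-5}$ and $s\asymp\sqrt{a_3-x}\ge1/N$. By Koebe's theorem, $\dist(\zeta_0,\partial\cR)\ge cN^{-10}$. Thus $|\chi(\zeta_0)|\ge cN^{-8}$ if $s\le1/2$, and $|\chi(\zeta_0)|\ge cN^{-40}$ otherwise. Take $m(\zeta)=\varphi(N(\zeta-t_0))$. In both cases \eqref{phi} and \eqref{corner} give
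$$|(\chi m)(\zeta_0)|\ge cN^{-8}e^{cNs},\qquad\int_\R\frac{|g\chi m|}{|t-\zeta_0|}\,dt\le\frac{CMN^{-9}}{s}\le CMN^{-8},$$
where we used $|\chi(t)|\le C|t-\theta_-|^8$. Now \eqref{c2} yields
$$|F(x+iy)|\le CM\exp\big(-cN\sqrt{a_3-x}\,\big).$$

The function $\Re F(\cdot+iy)$ is the Poisson integral of $f$. The extension of $f$ by zero has total variation at most $C\kappa$, so $|\hat f(\xi)|\le C\kappa/|\xi|$ and $\|f-\Re F(\cdot+iy)\|_2\le C\kappa\sqrt y$. Together with \eqref{corner}, this gives
$$\|f\|_{L^2(a_2,a_3)}\le CM/N+CN^{-5}\kappa\le CN^{-2\gamma}\kappa,$$
because $2\gamma=1+2/p'$.
\end{proof}

\subsection{Proof of Theorem \ref{thmROI}.}
Normalize $\|f\|_{L^2(I\cap J)}=1$ and let $\kappa=1+\|f_x\|_{L^p(I)}$. If $N=C_1\kappa^{1/(2\gamma)}$ with $C_1$ large, the conclusion of Lemma \ref{rough}(c) is false. Hence $\|Hf\|_{L^2(J)}>e^{-3N/4}$. This is the stated inequality, since $1/(2\gamma)=p/(3p-2)$.

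For sharpness, let $w=\exp(i\pi(\zeta-\theta_-)/K)$, which is positive on the left side of $\cR$ and negative on the right side. Fix a real polynomial $q$ with $q(1)=1$ that has double zeros at the values of $w$ at $\Phi(\infty)$, $\theta_+$ and $\theta_-+i$. For large integers $n$, the function
$$\cF_n=q(w)\,w^{n+1/2}\,\frac{(1-w^n)^6}{n^4(1-w)^4}$$
satisfies the hypotheses of Lemma \ref{synth}. Let $f_n$ be the resulting function on $I$.

Write $r=n|\zeta-\theta_-|$. On $\overline\cR$ we have $n|1-w|\asymp r$ and $|1-w^n|\le C\min(1,r)$. Therefore
$$|\cF_n|\le C\min(r^2,r^{-4}),\qquad|\cF_n'|\le Cn\min(r,r^{-4})\big(|q(w)|+|q'(w)|\big).$$
On the bottom and left sides, $r\asymp n|x-a_3|^{1/2}$ and $|X'|\ge c|\zeta-\theta_-|(|q(w)|+|q'(w)|)$. Hence $|(f_n)_x|\le Cn^2\min(1,r^{-5})$. Also $|f_n|\ge c$ on the part of the left side where $1\le r\le2$. We conclude that
\begin{equation}\label{fn}
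\begin{gathered}
\|(f_n)_x\|_{L^p(I)}\le Cn^{2/p'},\qquad\|Hf_n\|_{L^2(J)}\le Ce^{-\pi n/K},\\
\|f_n\|_{L^2(I\cap J)}\asymp\|f_n\|_{L^2(I)}\asymp1/n.
\end{gathered}
\end{equation}
For $f_n$, the inequality of the theorem implies $e^{-\pi n/K}\ge cc_1n^{-1}e^{-Cc_2n}$. If $c_2$ is small, this fails as $n\to\infty$. \qed

\section{Transfer to the real line}\label{sec:transfer}

Let $\psi$ be a Schwartz function with integral $1$ and with $\hat\psi$ supported in $(-1,1)$. The function $k_0=1_{(0,\infty)}-1_{(0,\infty)}*\psi$ is bounded and rapidly decreasing, and $G=k_0*G'$ for $G\in\cX_p(1)$. For such $G$ it follows that
\begin{equation}\label{kernel}
|G|^p\le C\,|k_0|*|G'|^p,\qquad\|G\|_r\le C\|G'\|_p\quad(p\le r\le\infty).
\end{equation}

The next two lemmas prepare (L) and (U), respectively. In proving (L) we may put $\kappa=\max(1,\|f_x\|_{L^p(I)})$ and assume that $\kappa\le\kappa_p(N)$.

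\begin{lemma}\label{down}
Suppose that $\|f\|_{L^2(I)}=1$, $\|Hf\|_{L^2(J)}\le\delta_N$ and $\|f_x\|_{L^p(I)}\le\kappa$, where $1\le\kappa\le\kappa_p(N)$. Then there is a real function $U$ on $\R$ with $\|U\|_2\le C$ and
\begin{gather}
|\hat U^{(j)}(\xi)|\le C\delta_Ne^{|\xi|}\qquad(\xi\in\R,\ j=0,1,2),\label{d1}\\
\|U'\|_p\le\Big(1+\frac CN\Big)\kappa,\qquad\int_T\frac{u^{2/p'}}{1+v}\,U^2\,dt\ge1-\frac CN.\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mu=\kappa^{-p}\int_{I_{1/2}}|f_x|^p\in[0,1]$. We have $\kappa\le CN^\gamma$, $\mu^{2/p}\le\mu$ and $1\le2\gamma\le2$. So Lemma \ref{rough}(b,c) provides $\e>0$, independent of $f$ and $N$, such that
$$\|f\|^2_{L^2(I_\e)}+\|f\|^2_{L^2(I\cap J)}\le\frac\mu{48}+\frac CN.$$
Take $\chi$ from Lemma \ref{window} with $T_0=\{u\ge\e\}$ and $\alpha=1/p'$, and define
$$U=\frac{\chi g}{1-\mu/48}.$$
Then $\|U\|_2\le C$ by \eqref{W}. The bound \eqref{d1} is \eqref{c1} for the windows $\zeta^j\chi$ and $m=e^{-i\xi\zeta}$.

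On $T_0$ we have $\chi^2\ge u^{-2/p'}(1-v^2)=u^{-2/p'}(1+v)u$. Therefore
$$\int_T\frac{u^{2/p'}}{1+v}(\chi g)^2\ge\int_{T_0}ug^2\ge1-\frac\mu{48}-\frac CN,$$
which gives the second part of \eqref{d2}.

The window vanishes at the points $\rho\theta_\pm$, so jumps of $g$ there do not contribute to $U'$. By Lemma \ref{window} and \eqref{change},
$$\|\chi g'\|_p^p\le\int_T\Big(1-\frac{v^2}6\Big)u^{1-p}|g'|^p\le\Big(1-\frac\mu{24}\Big)\kappa^p,$$
so $\|\chi g'\|_p\le(1-\mu/48)\kappa$. Finally, \eqref{W} and Lemma \ref{rough}(a) give $\|\chi'g\|_p\le C\|f\|_{L^p(a_3,a_4)}\le C\kappa/N$.
\end{proof}

\begin{lemma}\label{up}
Fix an interval $T_0=[-r_0,r_0]\subset T$ with $r_0>0$. Let $G\in\cX_p(N)$ have $\|G\|_2=1$ and a compactly supported Fourier transform. Then there is a Lipschitz function $f$ on $I$ with
\begin{align}
\|Hf\|_{L^2(J)}&\le C\int_N^\infty e^{-\xi}|\hat G(\xi)|\,d\xi,\label{u1}\\
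\|f\|^2_{L^2(I)}&\ge\int_{T_0}uG^2-C\int_\R\min(1,t^4)G^2,\label{u2}\\
\|f_x\|_{L^p(I)}&\le\Big(\int_{T_0}u^{1-p}|G'|^p+C\int_{\R\setminus T_0}|G'|^p\Big)^{1/p}+\frac CN\|G'\|_p.\label{u3}
\end{align}
\end{lemma}

\begin{proof}
The entire function $\cG(\zeta)=\sqrt{2/\pi}\int_N^\infty\hat G(\xi)e^{i\xi\zeta}d\xi$ has real part $G$ on $\R$. Take $\chi$ from Lemma \ref{window} with $\alpha=0$, and set
$$\cF(\zeta)=\sum_{\rho\in\Gamma}\sgn(\rho)\,\big[(\chi\cG)(\rho\zeta)\big]^*.$$
Here $*$ is complex conjugation if $\rho$ reverses orientation, and the identity otherwise. Then $\cF$ is entire and vanishes at $\Phi(\infty)$. It satisfies $\cF(\sigma\zeta)=\sgn(\sigma)\overline{\cF(\zeta)}$ for the generating reflections. Lemma \ref{synth} therefore gives a function $f$ satisfying \eqref{u1}, and $f$ is Lipschitz by \eqref{W}.

Write $\chi_\rho=\chi\circ\rho$ and $G_\rho=G\circ\rho$. On $T$ we have $g=\sum_\rho\sgn(\rho)\chi_\rho G_\rho$. On $T_0$ we have $\chi\ge1-v^2/2$ and $\sum_{\rho\ne\mathrm{id}}|\chi_\rho|\le v^2/2$, so
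$$g^2\ge\chi^2G^2-\sum_{\rho\ne\mathrm{id}}|\chi_\rho|(G^2+G_\rho^2)\ge\Big(1-\frac32v^2\Big)G^2-\sum_{\rho\ne\mathrm{id}}G_\rho^2.$$
Integrating against $u$ over $T_0$ gives \eqref{u2}.

Next, $\Sigma=\sum_\rho|\chi_\rho|\le\min(1,Cu)$ on $T$. H\"older's inequality gives
$$u^{1-p}\Big(\sum_\rho|\chi_\rho G_\rho'|\Big)^p\le\Big(\frac\Sigma u\Big)^{p-1}\sum_\rho|\chi_\rho||G_\rho'|^p.$$
The integral of this over $T$ is at most the expression in parentheses in \eqref{u3}. In the same way, the terms in which the derivative falls on $\chi$ contribute at most $C\|G\|_p$ to the norm. By \eqref{kernel} and scaling, this is at most $C\|G'\|_p/N$.

It remains to bound $f_x$ on $I\cap J$ in Case 4. For $\zeta=\theta_-+is$ we have $|X'(\zeta)|\asymp s(1-s)$, and the sum in \eqref{W} is $O(s^7(1-s)^3)$. On the horizontal line at height $s$,
$$|\cG|+|\cG'|\le Cs^{-6}\int_N^\infty\xi^{-5}|\hat G|\,d\xi\le Cs^{-6}N^{-4}.$$
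Hence $|f_x|\le CN^{-4}$ on $I\cap J$. This is absorbed by the last term of \eqref{u3}, because $\|G'\|_p\ge N^\gamma/B_p$.
\end{proof}

\section{Proof of Theorem \ref{thmH1}}

In this section $p=2$, $\lambda=\fa(bN)^{1/3}$ and $\Lambda=N^2+2N\lambda=\kappa_2(N)^2+O(N^{2/3})$. The operator $-bN\,d^2/dk^2+k$ on $(0,\infty)$, with a Dirichlet condition at $0$, has lowest eigenvalue $\lambda$ and ground state $\Ai((bN)^{-1/3}k-\fa)$.

\subsection{Proof of (L).}
Fix a smooth $V:\R\to[0,1]$ that is constant outside a compact set and positive away from $0$, such that $V\le2v/(1+v)$ on $T$ with equality near $0$. Then $V(t)=2bt^2+O(|t|^3)$. Consider the quadratic form
$$Q(U)=\|U'\|_2^2+N^2\int_\R V|U|^2-\Lambda\|U\|_2^2.$$

\begin{lemma}\label{airy}
If $U\in H^1(\R)$, $\|U\|_2\le C_0$ and $|\hat U(\xi)|\le C_0N^{-1/2}e^{|\xi|-N}$ for all $\xi$, then $Q(U)\ge-CN$, where $C$ also depends on $C_0$.
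\end{lemma}

This implies (L). Indeed, $1-V\ge u/(1+v)$ on $T$. So for the function $U$ of Lemma \ref{down},
$$\Big(1+\frac CN\Big)\kappa^2\ge\|U'\|_2^2\ge\Lambda\int_\R(1-V)U^2-CN\ge\Lambda-CN.$$

\begin{proof}[Proof of Lemma \ref{airy}]
\textbf{Step 1: localization in frequency.} Choose smooth real functions with $\eta_0^2+\eta_+^2+\eta_-^2=1$ and $|\eta_j'|\le CN^{-1/2}$, such that $\eta_\pm(\xi)=1$ for $|\xi\mp N|\le\sqrt N$ and $\eta_\pm(\xi)=0$ for $|\xi\mp N|\ge2\sqrt N$. Define $U_j$ by $\hat U_j=\eta_j\hat U$. Write $V=\mathrm{const}+V_1$ with $V_1\in C_c^\infty$. Then $Q(U)-\sum_jQ(U_j)$ equals
$$\frac{N^2}{2\sqrt{2\pi}}\iint\hat V_1(\xi-\xi')\sum_j\big(\eta_j(\xi)-\eta_j(\xi')\big)^2\,\hat U(\xi')\overline{\hat U(\xi)}\,d\xi\,d\xi'.$$
The sum is at most $C|\xi-\xi'|^2/N$, so this expression is $O(N)$ by Young's inequality.

On the support of $\eta_0$, either $|\xi|\ge N+\sqrt N$, and then $\xi^2\ge\Lambda$, or $|\xi|\le N-\sqrt N$. Hence $Q(U_0)\ge-CN^2e^{-2\sqrt N}$.

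By symmetry it remains to treat $U_+=e^{iNt}Y$. With $D=-i\,d/dt$, we have
$$Q(U_+)\ge2NQ_1,\qquad Q_1=\langle DY,Y\rangle+\frac N2\int V|Y|^2-\lambda\|Y\|_2^2.$$
Here $\hat Y(k)$ is supported in $|k|\le2\sqrt N$, and $|\hat Y(k)|\le CN^{-1/2}e^k$. We must show that $Q_1\ge-C$, so assume $Q_1\le0$. Since $\langle DY,Y\rangle\ge-C/N$, this assumption gives
\begin{equation}\label{apriori}
\int V|Y|^2\le CN^{-2/3}.
\end{equation}

\textbf{Step 2: making the potential quadratic.} The function $r(t)=(V(t)/(2bt^2))^{1/2}$ is smooth, with $r(0)=1$ and $r(t)\ge c/(1+|t|)$. Thus $|1+r'(0)t|\le(1+Ct^2)r(t)$. By \eqref{phi}, for a large fixed $M$ the function $\phi(t)=(1+r'(0)t)\varphi(Mt)$ satisfies
$$2bt^2\phi^2\le V,\qquad|1-\phi|\le C\sqrt V.$$
Put $Z=\phi Y$. By \eqref{apriori}, $\|Y-Z\|_2\le CN^{-1/3}$. Since $\hat\phi\in C_c^\infty$, the function $y=\hat Z$ is smooth, is supported in $|k|\le3\sqrt N$, and satisfies $|y(k)|\le CN^{-1/2}e^k$. Expanding $Y=Z+(Y-Z)$ gives
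\begin{align*}
\langle DY,Y\rangle&\ge\langle DZ,Z\rangle-CN^{-1/3}\|DZ\|_2-CN^{1/2-2/3}\\
&\ge\langle DZ,Z\rangle-N^{-2/3}\|DZ\|_2^2-C.
\end{align*}
Also $\lambda\|Y\|_2^2\le\lambda\|Z\|_2^2+C$. With $W(k)=k-N^{-2/3}k^2$, we obtain
\begin{equation}\label{form}
Q_1\ge\int_\R\Big(bN|y'|^2+(W-\lambda)|y|^2\Big)dk-C.
\end{equation}

\textbf{Step 3: the Airy operator.} Replace $y$ on $k<0$ by $y(0)\max(1+k,0)$, and translate the result to the right by $1$. This increases the integral in \eqref{form} by at most $C$, because $N|y(k)|^2\le Ce^{2k}$ and $\|y\|_2\le C$. The new function lies in $H^1_0(0,4\sqrt N)$ and has bounded $L^2$ norm.

It therefore suffices to show that the lowest Dirichlet eigenvalue $\lambda'$ of $-bN\,d^2/dk^2+W$ on $(0,4\sqrt N)$ is at least $\lambda-C$. Assume $\lambda'\le\lambda$, and let $z$ be a real normalized eigenfunction. We have $W\ge k/2$ on this interval. Testing the eigenvalue equation with $z$ and with $kz$, and using $-\int kzz''=\int k(z')^2\ge0$, gives
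$$\int kz^2\le2\lambda,\qquad\int k^2z^2\le2\lambda\int kz^2\le4\lambda^2.$$
Consequently
$$\lambda'=\int\big(bN(z')^2+kz^2\big)-N^{-2/3}\int k^2z^2\ge\lambda-4N^{-2/3}\lambda^2\ge\lambda-C,$$
as required.
\end{proof}

\subsection{Proof of (U).}
Write $k=|\xi|-N$. Define a real even function $G$ by
$$\hat G(\xi)=c_N\,1_{k>0}\,\Ai\big((bN)^{-1/3}k-\fa\big)\,\beta(k/\sqrt N).$$
Here $\beta$ is a smooth cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and $c_N\asymp N^{-1/6}$ is chosen so that $\|G\|_2=1$. Since $\Ai$ decays rapidly, $\|\hat G'\|_2^2\asymp N^{-2/3}$ and
\begin{equation}\label{energy}
\int_\R\big(bN(\hat G')^2+k\hat G^2\big)\,d\xi=\lambda+O(1).
\end{equation}
Let $f$ be given by Lemma \ref{up}. As $|\hat G|\le CN^{-1/2}k$ for $k>0$, \eqref{u1} gives $\|Hf\|_{L^2(J)}\le C\delta_N$.

The second derivatives of $\hat G$ and of $\xi\hat G/N$ are measures of total variation $O(N^{-1/2})$. Hence $|G|+|G'|/N\le CN^{-1/2}t^{-2}$, and
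$$\int_\R\min(1,t^4)\big(G^2+N^{-2}(G')^2\big)\,dt\le\frac CN.$$
On $T_0$, the even part of $u^{\pm1}$ is $1\mp bt^2+O(t^4)$. Both $G^2$ and $(G')^2$ are even. So \eqref{u2} and \eqref{u3} give
$$\|f\|_{L^2(I)}^2\ge1-b\|\hat G'\|_2^2-\frac CN,\qquad\|f_x\|^2_{L^2(I)}\le\|G'\|_2^2+b\|tG'\|_2^2+CN.$$
On the support of $\hat G$ we have $0\le k\le2\sqrt N$. Therefore $\|G'\|_2^2=N^2+2N\int k\hat G^2+O(N)$, and an integration by parts gives
$$\|tG'\|_2^2=\|(\xi\hat G)'\|_2^2=\int\xi^2(\hat G')^2=N^2\|\hat G'\|_2^2+O(N).$$
Dividing and using \eqref{energy}, we find $\|f_x\|^2_{L^2(I)}/\|f\|^2_{L^2(I)}\le\Lambda+CN$. After normalizing $f$, this is (U). The proof of Theorem \ref{thmH1} is complete. \qed

\section{Proof of Theorem \ref{thmBV}}

In this section $1\le p<2$ and $B=B_p$.

\subsection{Concentration.}
Both (L) and (U) rest on a tail bound for functions that are almost extremal in \eqref{BF}.

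\begin{lemma}\label{conc}
Let $G\in\cX_p(1)$ satisfy $\|G'\|_p=1$ and $\|G\|_2^2=B^2(1-d)$. Then there is $t_0\in\R$ such that, for all $R\ge1$,
$$\int_\R\min\Big(1,\frac{(t-t_0)^2}{R^2}\Big)\big(|G'|^p+|G|^p\big)\le C\Big(d+\frac1R\Big).$$
\end{lemma}

\begin{proof}
Let $\varphi_R(t)=\varphi(t/R)$. If $\psi$ is $\varphi_R$ or $1-\varphi_R$, then $\psi G\in\cX_p(1-\frac1{4R})$. So \eqref{BF} and \eqref{kernel} give
\begin{equation}\label{cut}
\|\psi G\|_2^2\le B^2\Big(\int\psi^p|G'|^p\Big)^{2/p}+\frac CR.
\end{equation}

\textbf{Step 1.} We claim that for every $\e>0$ there are $d_0,R_0>0$ with the following property. If $d\le d_0$, then after a translation $|G|\le\e$ a.e.\ outside $[-R_0,R_0]$.

Suppose not, and let $G_n$ be a counterexample for $d_0=1/n$ and $R_0=n$. Let $\nu_n$ be the probability measure $|G_n'|^p\,dt$. By \eqref{kernel},
$$\|G_n\|_2^2\le C\|G_n\|_\infty^{2-p},\qquad\|G_n\|_\infty^p\le C\sup_t\nu_n([t-1,t+1]).$$
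So we can translate $G_n$ to make $\nu_n([-1,1])\ge c$. Along a subsequence, $\nu_n$ converges vaguely to a measure of mass $m\in(0,1]$, and $G_n^2\,dt$ converges vaguely to a finite measure.

Add the two inequalities \eqref{cut} for $G_n$. Let $n\to\infty$, and then $R\to\infty$. The cross term $2\int\varphi_R(1-\varphi_R)G_n^2$ disappears in this double limit, and we get
$$1\le m^{2/p}+(1-m)^{2/p}.$$
Since $p<2$, this forces $m=1$. Thus the measures $\nu_n$ are tight. By \eqref{kernel}, $|G_n|\le\e$ outside a fixed interval, which is a contradiction.

\textbf{Step 2.} We will apply Step 1 with a small $\e$ depending only on $p$. For $d>d_0$ the lemma follows from \eqref{kernel}. So let $d\le d_0$, and translate $G$ as in Step 1. Put
$$w=1-\varphi_R\asymp\min(1,t^2/R^2),\qquad\tau=\int w|G'|^p.$$
Since $w(t+s)\le Cw(t)+Cs^2/R^2$, \eqref{kernel} gives $\int w|G|^p\le C\tau+C/R^2$. Therefore
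$$\int(1-\varphi_R^2)G^2\le2\int wG^2\le C\e^{2-p}\tau+C_\e/R^2.$$
By \eqref{cut}, $\|\varphi_RG\|_2^2\le B^2(1-\tau)+C/R$. Adding the two bounds,
$$B^2(1-d)\le B^2(1-\tau)+C\e^{2-p}\tau+C_\e/R.$$
Choosing $\e$ with $C\e^{2-p}\le B^2/2$ gives $\tau\le C(d+1/R)$, and the lemma follows.
\end{proof}

\subsection{Proof of (L).}
Let $U$ be given by Lemma \ref{down}. By \eqref{d2}, $\|U\|_2\ge1-C/N$, and it suffices to prove
\begin{equation}\label{goal}
\|U\|_2\le\Big(1+\frac CN\Big)BN^{-\gamma}\|U'\|_p.
\end{equation}
Define $\ell$ by $\hat\ell(\xi)=\beta(|\xi|-N)\hat U(\xi)$, where $\beta$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $G=U-\ell\in\cX_p(N)$, and \eqref{d1} gives
$$|\ell|+|\ell'|/N\le CN^{1/2-2/p}(1+t^2)^{-1}.$$
In particular $\|G\|_2\ge1/2$.

Replace $U$ by $N^{-1/2}U(t/N)$, and rescale $G$ and $\ell$ in the same way. Then divide all three functions by the new value of $\|G'\|_p$, which is at least $1/(2B)$. We now have
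$$G\in\cX_p(1),\qquad\|G'\|_p=1,\qquad|\ell|+|\ell'|\le CN^{-2/p}(1+t^2/N^2)^{-1},$$
and \eqref{goal} reads $\|U\|_2\le(1+C/N)B\|U'\|_p$. Let $d$ and $t_0$ be as in Lemma \ref{conc}. We claim that
\begin{equation}\label{Theta}
\Theta:=\int\big(|G'|^{p-1}+|G|^{p-1}\big)\big(|\ell|+|\ell'|\big)\,dt\le CN^{-1/p}\Big(d+\frac1N\Big)^{1/p'}.
\end{equation}

For $p=1$ the zeroth powers are read as $1$, and \eqref{Theta} is immediate. Let $p>1$. On $|t-t_0|\ge N$ we use H\"older's inequality, Lemma \ref{conc} and $\|\ell\|_p+\|\ell'\|_p\le CN^{-1/p}$. The region $|t-t_0|\le1$ contributes $O(N^{-2/p})=O(1/N)$. For $1\le R\le N$, the region $R\le|t-t_0|\le2R$ contributes at most
$$CN^{-2/p}R^{1/p}\Big(d+\frac1R\Big)^{1/p'}\le CN^{-1/p}\Big(d+\frac1N\Big)^{1/p'}\Big(\frac RN\Big)^{1/p-1/p'}.$$
Since $1/p>1/p'$, summing over dyadic $R$ proves \eqref{Theta}.

By Young's inequality, $\Theta\le\e d+C_\e/N$ for every $\e>0$. Convexity gives $\|U'\|_p^p\ge1-p\Theta$, and hence $\|U'\|_p^2\ge1-2\Theta\ge1/2$. Since $|G|\le C|G|^{p-1}$ and $\|\ell\|_2^2\le C/N$, we also have $\|U\|_2^2\le B^2(1-d)+C\Theta+C/N$. For small $\e$ these bounds combine to give
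$$B^2\|U'\|_p^2-\|U\|_2^2\ge B^2d-C\Theta-\frac CN\ge-\frac CN.$$
This proves \eqref{goal}, and with it (L).

\subsection{Proof of (U).}
Choose $G_0\in\cX_p(1)$ with $\|G_0'\|_p=1$ and $\|G_0\|_2^2>B^2(1-1/N)$. By convolving with an approximate identity built from $\varphi$ and renormalizing, we may assume that $\hat G_0$ has compact support. Translate $G_0$ so that $t_0=0$ in Lemma \ref{conc}, and apply Lemma \ref{up} to
$$G(t)=N^{1/2}G_0(Nt)/\|G_0\|_2.$$
We have $\|G'\|_p\le(1+C/N)N^\gamma/B$. Lemma \ref{conc} with $R=N$, together with $G_0^2\le C|G_0|^p$, shows that
$$\int\min(1,t^2)G^2\le\frac CN,\qquad\int\min(1,t^2)|G'|^p\le\frac CN\|G'\|_p^p.$$
Hence \eqref{u2} and \eqref{u3} give $\|f\|_{L^2(I)}\ge1-C/N$ and $\|f_x\|_{L^p(I)}\le(1+C/N)\kappa_p(N)$.

It remains to estimate $\hat G$ near the edge of the gap. Let $1/N\le\eta\le1$. If $1<\xi<1+\eta$, then $\xi-\eta$ and $\xi-2\eta$ lie in $(-1,1)$. So on $(1,1+\eta)$, $\hat G_0$ agrees with the Fourier transform of $(1-e^{i\eta t})^2G_0$. By H\"older's inequality, the Hausdorff--Young inequality and Lemma \ref{conc} with $R=1/\eta$,
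$$\int_1^{1+\eta}|\hat G_0|\le C\eta^{1/p}\|(1-e^{i\eta t})^2G_0\|_p\le C\eta^{2/p}.$$
Thus $\int_N^{N+k}|\hat G|\le CN^{1/2-2/p}k^{2/p}$ for $1\le k\le N$. The frequencies $\xi>2N$ contribute $O(e^{-2N})$ to \eqref{u1}. Summing over unit intervals gives $\|Hf\|_{L^2(J)}\le C\delta_N$. After normalizing $f$, this is (U). The proof of Theorem \ref{thmBV} is complete. \qed

\subsection{Proof of Corollary \ref{cor}.}
A function with $\|f\|_{L^2(I)}=r$, $|f|_{TV}\le1$ and $\|Hf\|_{L^2(J)}\le\delta$ exists if $rh_1(1/r)<\delta$, and only if $rh_1(1/r)\le\delta$. The function $rh_1(1/r)$ is increasing. For $r\le1$, Theorem \ref{thmBV} shows that it is comparable to $n^{-2}e^{-n}$, where $n=AB_1^2/r^2$. So at $r=\omega(\delta)$ we have $n+2\log n=\log(1/\delta)+O(1)$, which gives the claim. \qed

\subsection{The inequality \eqref{question}.}\label{sec:conseq}
In Case 4, take $f$ from (U) with $p=1$, and $f_n$ from \eqref{fn} with $n=\lceil2KN/\pi\rceil$. One of the two functions $f\pm f_n$ has norm at least $c/N$ in $L^2(I\cap J)$. Its norm in $L^2(I)$ is $1+O(1/N)$, and its total variation is at most $\kappa_1(N)+C$. Its Hilbert transform has norm $O(N^{-3/2}e^{-N})$ on $J$. For nonincreasing $h$, \eqref{question} therefore forces $h(\sqrt N/B_1+C)\le Ce^{-N}$, which is the bound stated after \eqref{question}.

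\section{Appendix: bounds for $B_1$}

\subsection{A lower bound.}
By the Fourier series of $\cos(\xi/2)$ on $[-\pi,\pi]$, the Fourier transform of the measure
$$\nu=\delta_{1/2}+\delta_{-1/2}+\sum_{n\in\mathbb Z}\frac{(-1)^n}{\pi(n^2-1/4)}\,\delta_n$$
vanishes on $[-\pi,\pi]$. Here $\delta_x$ denotes a unit point mass. The total variation of $\nu$ is $2+8/\pi$. The function $G(t)=\nu((-\infty,t])$ lies in $\cX_1(\pi)$ and is odd. It equals $-2/\pi$ on $(0,1/2)$ and $1-2/\pi$ on $(1/2,1)$. Hence
$$B_1^2\ge\pi\,\frac{(2/\pi)^2+(1-2/\pi)^2}{(2+8/\pi)^2}>0.081.$$

\subsection{An upper bound.}
By a theorem of Bernstein, there is an entire function $\Psi$ of exponential type at most $1$ with $\sup_{t\in\R}\big||t|-\Psi(t)\big|=\beta_*$, where $\beta_*=0.28016\ldots$ is Bernstein's constant; see \cite{lub} for the theorem and \cite{vc} for the value. The distribution $\hat\Psi$ is supported in $[-1,1]$.

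In computing $B_1$ it is enough to consider Schwartz functions $G$ whose Fourier transform has compact support in $\{|\xi|>1\}$. To see this, multiply by $\varphi_R$, convolve with an approximate identity built from $\varphi$, and dilate slightly. For such $G$ we have $\Psi*G'=0$, and so
$$2\|G\|_2^2=\iint\big(\Psi(s-t)-|s-t|\big)G'(s)G'(t)\,ds\,dt\le\beta_*\|G'\|_1^2.$$
Thus $B_1^2\le\beta_*/2<0.141$.

\end{document}
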